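\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\FF}{\mathsf{F}_{nb}}
\newcommand{\GG}{\mathsf{G}_{nb}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Var}{Var}

\title[Studentized sums under sharp dependence]{Berry--Esseen bounds for studentized sums: three moments, sharp dependence and bandwidths up to the order of the sample size}
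\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the partial sum of a stationary, weakly dependent sequence, studentized by a lag-window estimator with bandwidth $b$. Assume three moments, and that the physical dependence coefficients are summable with weight $l^{1/2}$. We show that, after a change of scale accounting for the bias, the law of the statistic is within $Cn^{-1/2}$ of its law under Gaussian white noise, uniformly for $b\le\beta n$ with any fixed $\beta<1$. Neither the number of moments nor the exponent $1/2$ can be lowered. It follows that the normal approximation has the rate $n^{-1/2}$ exactly when $b=O(\sqrt n)$, which answers a question of Jirak and Wu. For $b\asymp n$ one obtains a pivotal approximation of order $n^{-1/2}$ with no further condition on the bias. The results cover two-sided dependence and the rectangular, Bartlett, Parzen and trapezoidal windows.
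\end{abstract}

\maketitle

\section{Introduction}

Let $(X_k)_{k\in\Z}$ be a centred stationary sequence with autocovariance function $\gamma_X$ and long-run variance $\sigma^2>0$, and put $S_n=X_1+\dots+X_n$. Inference on the mean rests on the studentized sum $S_n/(\sqrt n\hat\sigma_{nb})$. Here
\begin{align}\label{eq:est}
\hat\sigma_{nb}^2=\sum_{|h|\le b}\omega(h/b)\hat\gamma_X(h)\qquad\text{estimates}\qquad \sigma_b^2=\sum_{|h|\le b}\omega(h/b)\gamma_X(h),
\end{align}
$\omega$ is a window and $b$ a bandwidth. We ask for which sequences and bandwidths the law of this statistic can be approximated at the rate $n^{-1/2}$.

For the rectangular window, Jirak \cite{J25} proved
\begin{align}\label{eq:intro}
\sup_{x\in\R}\Big|\P\Big(\frac{S_n}{\sqrt n\hat\sigma_{nb}}\le x\Big)-\Phi\Big(\frac{\sigma_bx}{\sigma}\Big)\Big|\le Cn^{-1/2}
\end{align}
for causal sequences with six moments and diverging $b\le(n/\log^3n)^{1/4}$. The physical dependence coefficients $\theta_l$ had to satisfy $\sum_l l^{\mathfrak a}\theta_l<\infty$ for some $\mathfrak a>13/6$. Two recent papers reduce the number of moments to three. Cai, Lu and Zhang \cite{CLZ} treat the Bartlett window with $b=\lfloor\sqrt n\rfloor$ and $\mathfrak a=1$. Jirak and Wu \cite[Theorem 2.1]{JW} obtain \eqref{eq:intro} for all diverging $b=O(\sqrt n)$, provided that
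\begin{align*}
\sum_l l\,\theta_l<\infty\qquad\text{or}\qquad\sum_l l^{3/4}\theta_l+\sum_l l^{1/2}\sup_{j\ge l}\theta_j<\infty .
\end{align*}
When only the last of these series converges, their results need more moments: more than $18/5$ for the rectangular window at $b\asymp\sqrt n$, and six for a bound with the additional term $b/n$ throughout $b=O(n^{1-\epsilon})$. Without studentization the critical exponent is $\mathfrak a=1/2$, see \cite{J26} and \cite[Theorem D.1]{JW}. The sharp exponent for studentized sums with three moments and $b\asymp\sqrt n$ is stated as an open problem in \cite[Section 2.2]{JW}.

There is also a reason to go beyond $b\asymp\sqrt n$. If $\mathfrak a<1$, no data-based denominator gives a standard normal approximation of order $n^{-1/2}$, see \cite[Proposition 2.4]{CLZ}. At $\mathfrak a=1/2$ the minimax rate is $n^{-1/3}$, see \cite{JW}. A pivotal approximation of order $n^{-1/2}$ must therefore use another law. The fixed-$b$ theory of Kiefer and Vogelsang \cite{KV} suggests the law $\GG$ of the same statistic under Gaussian white noise. The accuracy of fixed-$b$ approximations has been studied for Gaussian series in \cite{SPJ}, \cite{ZS} and for linear processes in \cite{GV}.

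The aim of this paper is to prove
\begin{align}\label{eq:intro2}
\sup_{x\in\R}\Big|\P\big(S_n\le x\sqrt n\hat\sigma_{nb}\big)-\GG\Big(\frac{\sigma_bx}{\sigma}\Big)\Big|\le Cn^{-1/2},\qquad b\le\beta n,
\end{align}
for any fixed $\beta<1$, given three moments and $\sum_l l^{1/2}\theta_l<\infty$. No monotone envelope is involved. For every such sequence it follows that
\begin{itemize}
\item[(a)] \eqref{eq:intro} holds if and only if $b=O(\sqrt n)$, so the sharp exponent is $1/2$,
\item[(b)] for $b\asymp n$, the known distribution function $\GG$ itself is accurate to order $n^{-1/2}$.
\end{itemize}
We only study the Kolmogorov distance. The Wasserstein bounds of \cite{J25}, the nonuniform bounds and complete-window estimators of \cite{JW}, and the nonstationary covariances allowed in \cite{CLZ} are not addressed.

For $b\asymp n$ the denominator does not concentrate, so it cannot be linearized as in the papers above. We work instead with the joint law of $S_n$ and $\hat\sigma_{nb}^2$ in the plane. The sample is cut into a fixed number of independent blocks. These are replaced by white noise one at a time, and the remaining blocks supply the smoothing.

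Section \ref{sec:main} contains the results and Section \ref{sec:ex} two examples. The proofs are in Section \ref{sec:proofs}, which opens with an outline and the sources of the methods. Standard inequalities are listed in the Appendix.

\section{Main results}\label{sec:main}

{\bf Notation:} We write $\|X\|_p=(\E|X|^p)^{1/p}$, also for variables with values in a normed space. The symbols $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities up to constants, and $a_+=a\vee0$. Intervals of indices consist of integers.

Let $(\varepsilon_i)_{i\in\Z}$ be independent random elements, not necessarily identically distributed, and let
\begin{align*}
X_k=g_k\big((\varepsilon_i)_{i\in\Z}\big),\qquad k\in\Z,
\end{align*}
with measurable $g_k$. For a function $V$ of the innovations and $H\subset\Z$, we obtain $V^{(H)}$ by replacing $\varepsilon_i$, $i\in H$, with independent copies, and we put $V^{(i)}=V^{(\{i\})}$. Following Wu \cite{Wu}, set
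\begin{align*}
\theta_l=\sup_{|k-i|=l}\big\|X_k-X_k^{(i)}\big\|_3,\qquad\Theta=\sum_{l\ge0}(1+l)^{1/2}\theta_l .
\end{align*}
In \eqref{eq:est} we use $\hat\gamma_X(h)=n^{-1}\sum_{k=|h|+1}^n(X_k-\bar X_n)(X_{k-|h|}-\bar X_n)$ with $\bar X_n=S_n/n$. The window $\omega$ is even, Lipschitz on $[-1,1]$ and zero elsewhere, and $0<\omega\le\omega(0)=1$ on $(-1,1)$. It may jump at $\pm1$.

\begin{ass}\label{ass}
The sequence $(X_k)$ is centred and weakly stationary, and for some $\beta<1$
\begin{enumerate}
\item[{\bf (A1)}] $\Theta<\infty$,
\item[{\bf (A2)}] $\sigma^2=\sum_{h\in\Z}\gamma_X(h)>0$,
\item[{\bf (A3)}] $1\le b\le\beta n$ and $\sigma_b^2\ge\sigma^2/2$.
\end{enumerate}
\end{ass}

Orthogonality of martingale increments gives $|\gamma_X(h)|\le\sum_i\theta_{|i|}\theta_{|h-i|}$. Hence
\begin{align}\label{eq:cov}
\sum_h(1+|h|)^{1/2}|\gamma_X(h)|\le4\Theta^2,\qquad|\sigma_b^2-\sigma^2|\lesssim b^{-1/2},
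\end{align}
and the second part of (A3) holds as soon as $b$ exceeds a constant.

\subsection{Kolmogorov distance}

Put $\hat\sigma_{nb}=(\hat\sigma_{nb}^2)_+^{1/2}$ and
\begin{align*}
\FF(x)=\P\big(S_n\le x\sqrt n\hat\sigma_{nb}\big).
\end{align*}
A nonpositive variance estimate thus gives the statistic the value $\pm\infty$, according to the sign of $S_n$. Let $\GG$ be the same function for independent standard normal observations. It depends only on $n$, $b$ and $\omega$.

\begin{thm}\label{thm}
Under Assumption \ref{ass}, there is a constant $C$, depending only on $\Theta/\sigma$, $\omega$ and $\beta$, such that
\begin{align*}
\sup_{x\in\R}\Big|\FF(x)-\GG\Big(\frac{\sigma_bx}{\sigma}\Big)\Big|\le Cn^{-1/2}.
\end{align*}
\end{thm}

The constants $c,C>0$ in the next two results depend on the same quantities. The first determines the range of the normal approximation.

\begin{cor}\label{cor:normal}
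Under Assumption \ref{ass},
\begin{align*}
c\,\frac bn-\frac C{\sqrt n}\le\sup_{x\in\R}\Big|\FF(x)-\Phi\Big(\frac{\sigma_bx}{\sigma}\Big)\Big|\le C\Big(\frac bn+\frac1{\sqrt n}\Big).
\end{align*}
For fixed $t<1$, the upper bound remains true, with $C$ depending on $t$, if the statistic is redefined arbitrarily on $\{\hat\sigma_{nb}^2\le t\sigma_b^2\}$.
\end{cor}

The last sentence covers the variance floors used in \cite{JW}. The second corollary shows that, with critical values taken from $\GG$, the bias alone decides whether the optimal rate is attained.

\begin{cor}\label{cor:pivot}
Under Assumption \ref{ass},
\begin{align*}
c|\sigma_b^2-\sigma^2|-\frac C{\sqrt n}\le\sup_{x\in\R}\big|\FF(x)-\GG(x)\big|\le C\Big(|\sigma_b^2-\sigma^2|+\frac1{\sqrt n}\Big),
\end{align*}
where the constants may also depend on $\sigma$. In particular, the distance is $O(n^{-1/2})$ whenever $b\asymp n$.
\end{cor}

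\begin{rem}
We have $\FF(0)=\P(S_n\le0)$ and $\GG(0)=1/2$ for every window and bandwidth. The classical i.i.d.\ examples therefore show that neither the rate nor the number of moments can be improved. For each $\mathfrak a<1/2$, Jirak \cite[Section 3.3]{J26} constructs a causal sequence with all moments and $\sum_l l^{\mathfrak a}\theta_l<\infty$ whose error at zero is of larger order than $n^{-1/2}$; see also \cite[Lemma E.4]{JW}. So the exponent in (A1) is sharp.

Finally, the constraint $b\le\beta n$ cannot simply be dropped. For the rectangular window and $b=n-2$ we have $n\hat\sigma_{nb}^2=-2(X_1-\bar X_n)(X_n-\bar X_n)$. For i.i.d.\ continuous observations with $\P(X_1>0)=t$, it follows that $1-\FF(\infty)\to(t^2+(1-t)^2)/2$, which depends on $t$.
\end{rem}

\section{Examples}\label{sec:ex}

Every stationary model covered by \cite{J25} satisfies (A1). We illustrate the gain in two cases, assuming (A2) and (A3).

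\subsection{Functionals of linear processes}
Let the $\varepsilon_i$ be i.i.d.\ with three moments, let $f$ be Lipschitz, and let $X_k$ be the centred version of $f(\sum_{j\in\Z}a_j\varepsilon_{k-j})$. Then $\theta_l\lesssim|a_l|+|a_{-l}|$, so Theorem \ref{thm} applies if $\sum_j|j|^{1/2}|a_j|<\infty$. For $|a_j|\lesssim|j|^{-s}$ it suffices that $s>3/2$. The corresponding requirements are $s>7/4$ in \cite[Theorem 2.1]{JW}, $s>2$ in \cite{CLZ} and $s>19/6$ in \cite{J25}.

\subsection{GARCH processes}
Let $X_k$ be a GARCH sequence with coefficients $\alpha_i,\beta_i$ and innovations in $L^3$. If $\sum_i\|\alpha_i+\beta_i\varepsilon_0^2\|_{3/2}<1$, then $\theta_l$ decays geometrically, see \cite[Section 3.6]{J25}. Then $|\sigma_b^2-\sigma^2|\lesssim1/b$, and $\GG$ is accurate to order $n^{-1/2}$ for all $\sqrt n\le b\le\beta n$.

\section{Proofs}\label{sec:proofs}

The event defining $\FF(x)$ says that a pair consisting of a linear and a quadratic form lies in a certain planar set. We prove three facts about this pair.
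\begin{itemize}
\item[(A)] A block may be replaced by white noise at cost $n^{-1/2}$ inside a bounded test function whose derivatives grow polynomially (Proposition \ref{prop:A}).
\item[(B)] If the sample consists of sufficiently many independent blocks, the high frequencies of the indicator of the set are negligible (Proposition \ref{prop:B}).
\item[(C)] A perturbation of size $n^{-1/2}$ that depends weakly on most blocks changes the probability by $O(n^{-1/2})$ (Proposition \ref{prop:C}).
\end{itemize}

Several ingredients are borrowed. Cutting the sample into a few independent blocks, and paying for this with a randomized concentration inequality in the sense of \cite{CS}, is how \cite{J26} treats ordinary sums. That paper also splits convolutions according to the size of the shift, following Bergstr\"om, Ul'yanov and Senatov, and a variant of this appears in (A). The dyadic decomposition of the dependence follows \cite{LXW}, \cite{J26}; see also \cite{Fi}. Lemma \ref{lem:smooth} combines the local expansions of \cite{BKR} with Gaussian interpolation as in \cite{Ro}. For (B) we use an identity of Stein--Tikhomirov type \cite{Ti} and G\"otze's symmetrization \cite{Go}.

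We may assume that $\sigma=1$ and that $n$ is large. Constants depend only on $\Theta$, $\omega$ and $\beta$. Put
\begin{align*}
\kappa=n^{-1/2},\qquad N=n/b,\qquad\varrho=N^{-1/24},\qquad\alpha=10^{-4}.
\end{align*}
For $y\in\R^n$ let $S(y)=\sum_ky_k$, $|y|_r=(n^{-1}\sum_k|y_k|^r)^{1/r}$ and $|y|_*=\max_J|\sum_{k\in J}y_k|$, the maximum being over intervals. The vector $y_B$ equals $y$ on $B$ and zero elsewhere, and $\langle\cdot,\cdot\rangle$ is the usual inner product. Define
\begin{align*}
\Omega_{jk}=\omega\Big(\frac{j-k}b\Big),\quad p=\frac{\Omega\1}n,\quad\bar p=\frac{S(p)}n,\quad K=\Omega-p\1^\top-\1p^\top+\bar p\,\1\1^\top,
\end{align*}
and $Q(y,z)=\langle Ky,z\rangle$, $Q(y)=Q(y,y)$. For a random vector $V$ we write $\bar Q(V)=Q(V)-\E Q(V)$. The rows of $\Omega$ and the vector $Np$ have bounded entries and bounded total variation. Summation by parts gives
\begin{align}\label{eq:K}
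|Ky|_\infty\lesssim|y|_*,\qquad|Q(y,z)-\langle\Omega y,z\rangle|\lesssim N^{-1}|y|_*|z|_* .
\end{align}
We regard $\Lambda y=(S(y),\varrho^{-1}n^{-1/24}Ky)$ as an element of $\ell^{24}$. Then $\|\Lambda e_k\|\lesssim1$ for the unit vectors $e_k$, and $|Ky|_2\le|Ky|_{24}\le\varrho\|\Lambda y\|$.

Let $Y=\kappa(X_1,\dots,X_n)$, so that $S(Y)=\kappa S_n$ and $Q(Y)=\hat\sigma_{nb}^2$. Let $Z$ be centred Gaussian with the covariance of $Y$, and let $W$ have independent $\mathcal N(0,1/n)$ entries. White noise satisfies our assumptions, so every estimate for $Y$ also holds for $W$. By \eqref{eq:cov}, up to errors $O(\kappa)$ we have $\E\langle\Omega Y,Y\rangle=\sigma_b^2$, $\E S(Y)\langle p,Y\rangle=\bar p$ and $\E S(Y)^2=1$. Moreover $\bar p\asymp1/N$, and $1-\bar p\gtrsim1$ because $b\le\beta n$. Since $\bar p|\sigma_b^2-1|\lesssim\kappa$, we get
\begin{align}\label{eq:m}
\m:=\E Q(Y)=\sigma_b^2(1-\bar p)+O(\kappa)\asymp1,\qquad\E Q(W)=1-\bar p .
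\end{align}
We set $c_1=\m/32$. We also fix a smooth $\psi:\R\to[0,1]$ that equals one on $[-1,1]$ and zero outside $[-2,2]$.

When several copies of the innovations are present, $\F_A$ is generated by all copies with index in $A$. The operator $\E_H$ integrates out $\varepsilon_i$, $i\in H$, and keeps everything else fixed.

\subsection{Kolmogorov distance}

We begin with moment bounds. Call a random vector $u\in\R^n$ an \emph{array} if, possibly after reversing time, there are $l\in\Z$ and $s\in\Z\cup\{\infty\}$ such that $(u_k)$ is a martingale difference sequence for $(\mathcal H_{k+l})_k$, where $\mathcal H_i=\F_{(-\infty,i]\cup(s,\infty)}$. It has \emph{range} $m$ if each $u_k$ is $\F_{(k-m,k+m)}$-measurable. Put $[u]=(\sum_k\|u_k\|_3^2)^{1/2}$.

\begin{lem}\label{lem:bil}
Let $u,v$ be arrays, and let $v$ have range $m$. Then
\begin{align*}
\big\||u|_*\big\|_3+\|\Lambda u\|_3\lesssim[u],\qquad\|Q(u,v)\|_{3/2}\lesssim(\sqrt m\wedge\log n)\,[u][v].
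\end{align*}
\end{lem}

\begin{proof}
The first bound follows from Lemma \ref{lem:app}(i). Next, write $\Omega_{jk}=\int_{-\pi}^\pi e^{\ic(j-k)t}\hat\omega(t)dt$, where $|\hat\omega(t)|\lesssim b\wedge|t|^{-1}$. This represents $\langle\Omega u,v\rangle$ as an integral of products of two linear forms with bounded coefficients. H\"older's inequality and \eqref{eq:K} give the bound with $\log n$.

For the bound with $\sqrt m$, split $\sum_{k,j}K_{kj}u_kv_j$ into three parts.

If $j+m\le k+l$ or $j-m\ge s$, then $v_j$ is $\mathcal H_{k+l-1}$-measurable. These terms form a martingale transform of $u$ with coefficients $O(|v|_*)$. By the inequalities of Burkholder and H\"older, its $L^{3/2}$ norm is $O([u][v])$.

If $k+l+m\le j\le s-m$, then $u_k$ is $\mathcal H_{j-m}$-measurable and $v_j$ is independent of $\mathcal H_{j-m}$. Along each residue class of $j$ modulo $2m$, these terms form a martingale with increments of $L^3$ norm $O(\|v_j\|_3[u])$. Summing over the classes by Cauchy--Schwarz gives $O(\sqrt m[u][v])$.

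The remaining terms have $|j-k-l|<m$ or $|j-s|<m$. Sum first over $j$ in the former case and first over $k$ in the latter. Their $L^{3/2}$ norm is then at most a constant times
\begin{align*}
\sum_k\|u_k\|_3\Big(\sum_{|j-k-l|<m}\|v_j\|_3^2\Big)^{1/2}+[u]\sum_{|j-s|<m}\|v_j\|_3\lesssim\sqrt m\,[u][v].&\qedhere
\end{align*}
\end{proof}

We use two decompositions into arrays. Reveal the innovations in the order $k,k+1,k-1,k+2,k-2,\dots$, and let $y^l_k$ be the martingale increment of $Y_k$ when $\varepsilon_{k+l}$ is revealed. Then
\begin{align}\label{eq:dec1}
Y=\sum_{l\in\Z}y^l,\qquad\|y_k^l\|_3\le\kappa\theta_{|l|},\qquad y^l\text{ is an array of range }|l|+1,
\end{align}
with time reversed for $l\le0$. For an interval $H$, we may instead reveal everything outside $H$ and then $H$ from left to right. This gives
\begin{align}\label{eq:dec2}
Y-Y^{(H)}=\sum_{l\in\Z}u^l,\qquad\|u^l_k\|_3\le2\kappa\theta_{|l|},\qquad u^l\text{ is an array supported on }H-l.
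\end{align}
By \eqref{eq:dec1} and (A1), for $a\in\R^n$, an array $u$ and an interval $B$ with $\delta=|B|/n$,
\begin{align}\label{eq:mom}
\|\langle a,Y\rangle\|_3\lesssim|a|_2,\qquad\big\||Y_B|_*\big\|_3+\|\Lambda Y_B\|_3\lesssim\sqrt\delta,\qquad\|Q(u,Y_B)\|_{3/2}\lesssim[u]\sqrt\delta .
\end{align}

Next we group \eqref{eq:dec1} dyadically. Let $2^{j_0-1}<|B|\le2^{j_0}$ with $j_0\ge1$. Put $\mathcal L_0=\{0\}$, $\mathcal L_j=\{l:2^{j-1}\le|l|<2^j\}$ for $0<j<j_0$, and $\mathcal L_{j_0}=\{l:|l|\ge2^{j_0-1}\}$. For each $j\le j_0$, divide $B$ into consecutive \emph{cells} of \emph{level} $j$ and length $2^j$, the last one possibly shorter. For a cell $I$ of level $j$ set
\begin{align}\label{eq:cells}
\xi_I=\sum_{l\in\mathcal L_j}(y^l)_I,\qquad\vartheta_j=2^{j/2}\sum_{l\in\mathcal L_j}\theta_{|l|}.
\end{align}
Then $Y_B=\sum_I\xi_I$ and $\sum_j\vartheta_j\lesssim1$. The vector $\xi_I$ is $\F_{I^*}$-measurable, where $I^*$ is $I$ enlarged by $2^j$ on both sides, and $I^*=\Z$ at level $j_0$. Moreover,
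\begin{align}\label{eq:cellmom}
\big\||\xi_I|_*\big\|_3\lesssim\kappa\vartheta_j,\qquad\|\langle a,\xi_I\rangle\|_3\lesssim\kappa\vartheta_j\Big(2^{-j}\sum_{k\in I}a_k^2\Big)^{1/2}.
\end{align}

A \emph{piece} on an interval $B$ is a copy of $Y_B$, $Z_B$ or $W_B$. A \emph{mosaic} is a sum of any number of independent pieces on disjoint intervals.

\begin{lem}\label{lem:FN}
Every mosaic $R$ satisfies $\E|R|_*^3\lesssim1$ and, for $t>0$ and $a\in\R^n$,
\begin{align*}
\P(|R|_*>t)\lesssim\kappa t^{-3}+e^{-ct^2},\qquad\P(|\langle a,R\rangle|>t)\lesssim\kappa|a|_\infty^3t^{-3}+e^{-ct^2/|a|_2^2}.
\end{align*}
\end{lem}

\begin{proof}
The sum of the Gaussian pieces is covered by \eqref{eq:mom} and Lemma \ref{lem:gauss}. The sum of the other pieces has a decomposition \eqref{eq:dec1}, which gives the moment bound. It also has a decomposition \eqref{eq:cells} with $B=[1,n]$. The cells of level $j$ fall into three classes, each consisting of independent vectors. By \eqref{eq:cellmom}, the third absolute moments of the $\langle a,\xi_I\rangle$ at this level add up to $O(\kappa2^{-j}|a|_\infty^3)$, and their variances to $O(2^{-j}|a|_2^2)$. Apply Lemma \ref{lem:app}(iii) with threshold $ct2^{-j/4}$ and sum over $j$; we may assume $t\ge|a|_2$. For $|R|_*$ take $a=\1$, and bound $\max_I|\xi_I|_*$ at each level by Markov's inequality.
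\end{proof}

Let an interval $B$ be partitioned into a bounded number of intervals $B_\nu$. We define $Y^*$, supported on $B$, by evaluating $Y_{B_\nu}$ with the innovations outside $B_\nu$ replaced by a copy reserved for $\nu$. The vectors $Y^*_{B_\nu}$ are independent copies of the $Y_{B_\nu}$. Put $D_\nu=(Y-Y^*)_{B_\nu}$ and $R_\nu=Q(D_\nu,Y_B+Y^*)$, so that $Q(Y_B)-Q(Y^*)=\sum_\nu R_\nu$.

\begin{lem}\label{lem:cut}
We have $\|\Lambda D_\nu\|_3+\|R_\nu\|_{3/2}\lesssim\kappa$. If $H$ is an interval with $|H|\ge n^{1/4}$ and $\operatorname{dist}(H,B_\nu)\gtrsim n$, then
\begin{align*}
\|S(D_\nu-D_\nu^{(H)})\|_3+\|R_\nu-R_\nu^{(H)}\|_{3/2}\lesssim\kappa\sqrt{|H|/n}.
\end{align*}
\end{lem}

\begin{proof}
The variable $y^l_k$, $k\in B_\nu$, is altered only if $k$ is within $|l|$ of an end of $B_\nu$. Hence $D_\nu$ is a sum of arrays whose sizes $[\,\cdot\,]$ add up to $O(\kappa\sum_l|l|^{1/2}\theta_{|l|})=O(\kappa)$. Lemma \ref{lem:bil} and \eqref{eq:mom} give the first claim.

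For the second, note that $D_\nu-D_\nu^{(H)}=(Y-Y^{(H)})_{B_\nu}$. Only lags $|l|\gtrsim n$ occur in \eqref{eq:dec2}, so the sizes add up to $O(\kappa^2|H|^{1/2})$. With $P=Y_B+Y^*$, this bounds the linear term and the first summand of
\begin{align*}
R_\nu-R_\nu^{(H)}=Q(D_\nu-D_\nu^{(H)},P)+Q(D_\nu^{(H)},P-P^{(H)}).
\end{align*}
In the second summand, expand $P-P^{(H)}$ by \eqref{eq:dec1}. Its $l$th array is supported within $|l|$ of $H$. Lemma \ref{lem:bil} bounds the summand by a constant times
\begin{align*}
\kappa^2\sum_l\big((1+|l|)^{1/2}\wedge\log n\big)\theta_{|l|}(|H|+|l|)^{1/2}\lesssim\kappa^2\big(|H|^{1/2}+\log n\big).&\qedhere
\end{align*}
\end{proof}

We now introduce the objects that appear in (B) and (C). Divide $[1,n]$ into consecutive blocks $B_1,\dots,B_L$ whose lengths differ by at most one. The number $L$ depends only on $\beta$ and is fixed in Lemma \ref{lem:decay}. A \emph{hybrid} is a sum $V=\sum_\nu V_\nu$ of independent vectors, where $V_\nu$ is a copy of $Y_{B_\nu}$ or $W_{B_\nu}$ with its own sequence of innovations. For $i\in B_\nu$, $\varepsilon_i$ denotes the $i$th innovation of $V_\nu$. Up to three blocks may be declared \emph{exceptional}, and on these $V_\nu=0$ is also allowed. Put
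\begin{align*}
\chi=\prod_\nu\1\{|V_\nu|_*\le\log n\},\qquad T_V(y,q)=\big(S(y+V),\,q+2Q(y,V)+\bar Q(V)\big),
\end{align*}
and $T_V=T_V(0,0)$. We use the last notation for $V=Y$ as well.

Fix $x\in\R$; no constant will depend on it. Let
\begin{align*}
\mathcal D=\big\{(s,q)\in\R^2:s\le x(\m+q)_+^{1/2}\big\},\qquad d_V=\operatorname{dist}(T_V,\partial\mathcal D),
\end{align*}
so that $\FF(x)=\P(T_Y\in\mathcal D)$. The boundary $\partial\mathcal D$ is a monotone curve, so its length inside a disc of radius $r$ is at most $4r$. For $u\ge1$ put
\begin{align*}
q_u=4c_1+\varrho u,\qquad\mathcal K_u=[-u,u]\times[-q_u,q_u],\qquad\psi_u(s,q)=\psi(s/u)\psi(q/q_u).
\end{align*}
Write $\bar Q(V)=\sum_\nu\{\bar Q(V_\nu)+2Q(V_\nu,V_1+\dots+V_{\nu-1})\}$. Lemma \ref{lem:tail} below then gives, for every hybrid,
\begin{align}\label{eq:box}
\P\big(|S(V)|>u/4\big)+\P\big(|\bar Q(V)|>(c_1+\varrho u)/8\big)\lesssim\kappa+e^{-cu}.
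\end{align}
Let $u_*=\log^2n$. By \eqref{eq:box} and Lemma \ref{lem:FN}, the event $\mathcal E=\{\chi=1,\,T_V\in\frac12\mathcal K_{u_*}\}$ satisfies $\P(\mathcal E^c)\lesssim\kappa$.

For a function $\phi$ on $\R^2$ write $\phi_\lambda=\lambda^2\phi(\lambda\,\cdot)$. Fix a real Schwartz function $k$ such that $\hat k=1$ on the unit disc and $\hat k=0$ outside the disc of radius two. Let $\lambda_*$ be the largest power of two not exceeding $c_0\sqrt n/2$, with $c_0$ from Lemma \ref{lem:ibp}. With sums over $\lambda$ running through powers of two,
\begin{align}\label{eq:LP}
k_{\lambda_*}=k+\sum_{2\le\lambda\le\lambda_*}(k-k_{1/2})_\lambda .
\end{align}

The proof of the theorem uses only the statements of Propositions \ref{prop:A}, \ref{prop:B} and \ref{prop:C}, which are established in the next three subsections.

\begin{proof}[Proof of Theorem \ref{thm}]
{\bf Step 1: cutting.} Construct $Y^*$ for the blocks $B_1,\dots,B_L$. It is a hybrid. By Lemma \ref{lem:cut},
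\begin{align*}
|T_Y-T_{Y^*}|\le\kappa\max_\nu U_\nu,\qquad U_\nu=C+L\kappa^{-1}\big(|S(D_\nu)|+|R_\nu|\big).
\end{align*}
The same lemma shows that $U_\nu$ meets the conditions of Proposition \ref{prop:C} when the blocks $\nu-1,\nu,\nu+1$ are exceptional. Thus
\begin{align*}
\big|\FF(x)-\P(T_{Y^*}\in\mathcal D)\big|\le\sum_\nu\P(d_{Y^*}\le\kappa U_\nu)\lesssim\kappa .
\end{align*}

{\bf Step 2: smoothing.} Let $f=(\1_{\mathcal D}\psi_{u_*})*k_{\lambda_*}$, a bounded function. For every hybrid, on $\mathcal E$ we have $|\1_{\mathcal D}-f|(T_V)\lesssim\kappa+(1+d_V/\kappa)^{-2}$. Proposition \ref{prop:C} gives
\begin{align}\label{eq:smoothing}
\P(T_V\in\mathcal D)=\E f(T_V)+O(\kappa).
\end{align}

{\bf Step 3: replacing a block.} Let $V$ be a hybrid with $V_\nu=0$, and put $\Gamma(y,q)=\E\chi f(T_V(y,q))$. If $P$ is an independent copy of $Y_{B_\nu}$ or $W_{B_\nu}$, then
\begin{align*}
\E f(T_{V+P})=\E\Gamma(P,\bar Q(P))+O(\kappa).
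\end{align*}
We check that a constant multiple of $\Gamma$ satisfies the hypothesis of Proposition \ref{prop:A}.

If $|a|_{24}\le1$, then $|a|_\infty\le n^{1/24}$ and $\chi|\langle a,V\rangle|\le n\log n$. Lemma \ref{lem:FN} yields
\begin{align}\label{eq:134}
\E\chi|\langle a,V\rangle|^{13/4}\lesssim1+n^{-3/8}(n\log n)^{1/4}\lesssim1 .
\end{align}
By \eqref{eq:LP}, $f=\sum_{1\le\lambda\le\lambda_*}f_\lambda$ with $|D^jf_\lambda|\lesssim\lambda^j$. Let $\Gamma=\sum_\lambda\Gamma_\lambda$ be the corresponding decomposition. Fix $(y,q)$ and a direction $(h,t)$ with $|S(h)|+|Kh|_{24}+|t|\le1$, and consider
\begin{align*}
\varphi_\lambda(s)=\Gamma_\lambda\big((y,q)+s\lambda^{-1}(h,t)\big),\qquad|s|\le1 .
\end{align*}
By \eqref{eq:134}, the first three derivatives of $\varphi_\lambda$ are $O(1)$, and $\varphi_\lambda'''$ is $\frac14$-H\"older with constant $O(1)$.

Let $w=w(y,q)$ be the weight \eqref{eq:w}, and suppose that $\lambda\ge2$ and $w\le\lambda^{\alpha/4}$. Then either $|q|\le c_1$, or both $N$ and $|q|$ are at most $\lambda^{\alpha/4}$. So the whole segment satisfies \eqref{eq:region}, and $|\varphi_\lambda|\lesssim\lambda^{-60}$ by Proposition \ref{prop:B}. The cubic Taylor polynomial of $\varphi_\lambda$ is therefore $O(\lambda^{-60})$ for $|s|\le\lambda^{-240/13}$. Hence $|\varphi_\lambda^{(j)}(0)|\lesssim\lambda^{-60/13}$ for $j\le3$. For $j=1,2,3$ we conclude that
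\begin{align*}
\big|D^j\Gamma(y,q)[(h,t)^j]\big|\lesssim\sum_{\lambda\le w^{4/\alpha}}\lambda^3+\sum_\lambda\lambda^{3-60/13}\lesssim w^{12/\alpha}.
\end{align*}
By Proposition \ref{prop:A}, replacing $Y_{B_\nu}$ by $W_{B_\nu}$ costs $O(\kappa)$. We do this $L$ times and use \eqref{eq:smoothing}, obtaining $\P(T_{Y^*}\in\mathcal D)=\P(T_W\in\mathcal D)+O(\kappa)$.

{\bf Step 4: the bias.} The number $\GG(\sigma_bx)$ is the probability that the point $(S(W),\sigma_b^2Q(W)-\m)$ lies in $\mathcal D$. By \eqref{eq:cov} and \eqref{eq:m}, this point is within $\kappa U$ of $T_W$, where $U=C(1+\sqrt N|\bar Q(W)|)$. Since $\sum_kK_{jk}^2\lesssim b$, we have
\begin{align*}
\|\bar Q(W)\|_2^2\lesssim1/N,\qquad\|Q(W)-Q(W^{(H)})\|_2^2\lesssim|H|/(nN).
\end{align*}
Proposition \ref{prop:C} now gives $\P(T_W\in\mathcal D)=\GG(\sigma_bx)+O(\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:normal} and \ref{cor:pivot}]
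Write $Q=Q(W)$. It is independent of $S(W)$, so $\GG(x)=\E\Phi(xQ_+^{1/2})$. Uniformly in $x$ and $q$,
\begin{align*}
\Phi(xq_+^{1/2})=\Phi(x)+\tfrac12x\Phi'(x)(q-1)+O((q-1)^2).
\end{align*}
Hence $\sup_x|\GG(x)-\Phi(x)|\lesssim1/N$.

For the reverse bound, concavity of $q\mapsto\Phi(\sqrt q)$ gives
\begin{align*}
\GG(1)-\Phi(1)\le\tfrac12\Phi'(1)\big(\E(-Q)_+-\bar p\big),
\end{align*}
and $\E(-Q)_+\lesssim\E\bar Q(W)^4\lesssim N^{-2}$. This settles large $N$. For bounded $N$, Cantelli's inequality gives $\P(Q\le1-\bar p/2)\ge c$. Then, for a large fixed $x$,
\begin{align*}
1-\GG(x)\ge c\big(1-\Phi(x\sqrt{1-\bar p/2})\big)\ge2(1-\Phi(x)).
\end{align*}
So $\sup_x|\GG(x)-\Phi(x)|\asymp1/N$, and Theorem \ref{thm} gives both inequalities of Corollary \ref{cor:normal}. Its last assertion holds because $\P(Q(Y)\le t\sigma_b^2)\lesssim\kappa+1/N$, by \eqref{eq:m} and Lemma \ref{lem:tail}.

The formula for $\GG$ also gives $\sup_x|\GG(\sigma_bx)-\GG(x)|\lesssim|\sigma_b^2-1|$. The reverse inequality holds at $x=1$, since $\P(c\le Q\le C)\ge c$ by the Paley--Zygmund and Markov inequalities. Corollary \ref{cor:pivot} follows from Theorem \ref{thm} and \eqref{eq:cov}.
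\end{proof}

\subsection{Comparison for smooth functions}

On $\R^n\times\R$ we use the seminorm $|(y,q)|_\Lambda=\|(\Lambda y,q)\|_{\ell^{24}}$ and the weight
\begin{align}\label{eq:w}
w(y,q)=1+|(y,q)|_\Lambda+N\1\{|q|>c_1\}.
\end{align}

\begin{prop}\label{prop:A}
Let $A\ge1$, and let $\Gamma\in C^3(\R^n\times\R)$ satisfy $|\Gamma|\le1$ and
\begin{align*}
\big|D^j\Gamma(y,q)[(h,t)^j]\big|\le w(y,q)^A\big(|S(h)|+|Kh|_{24}+|t|\big)^j,\qquad j=1,2,3.
\end{align*}
Then for each block $B=B_\nu$, with a constant depending also on $A$,
\begin{align*}
\big|\E\Gamma(Y_B,\bar Q(Y_B))-\E\Gamma(W_B,\bar Q(W_B))\big|\lesssim\kappa .
\end{align*}
\end{prop}

We first treat bounded derivatives. Let $\|G\|_{(3)}$ be the supremum of the norms of the first three derivatives of $G$ with respect to $|\cdot|_\Lambda$. For a centred random vector $V$ put $F(V;r)=(V,\bar Q(V)+2Q(V,r))$.

\begin{lem}\label{lem:smooth}
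Let $B$ be an interval with $|B|\ge2$, $\delta=|B|/n$, and let $r\in\R^n$. Then
\begin{align*}
\big|\E G(F(Y_B;r))-\E G(F(Z_B;r))\big|\lesssim\kappa\delta(1+|r|_*)^3\|G\|_{(3)}.
\end{align*}
\end{lem}

\begin{proof}
The only property of $\Lambda$ used below is $\|\Lambda e_k\|\lesssim1$. It persists if we append the coordinate $Q(y,r)/(1+|r|_*)$ to $\Lambda y$. So we may assume $r=0$ and $\|G\|_{(3)}=1$.

Let $\cI$ be the set of cells in \eqref{eq:cells}. Let $(\xi_I')$ be an independent centred Gaussian family with the same covariances as $(\xi_I)$. Write $I\sim J$ if $I^*\cap J^*\ne\emptyset$. In both families, two subfamilies with no such pair between them are independent. For $\cA,\cB\subset\cI$ put $\eta_\cA=\sum_{I\in\cA}\eta_I$ and
\begin{align*}
Q^\circ(\eta_\cA,\tilde\eta_\cB)=\sum_{I\in\cA,\,J\in\cB,\,I\not\sim J}Q(\eta_I,\tilde\eta_J),\qquad s(\cA)=\kappa\sum_j\vartheta_j(\#\cA_j)^{1/2},
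\end{align*}
where $\cA_j$ consists of the cells of level $j$ in $\cA$. If $\eta$ and $\tilde\eta$ are linear combinations of $\xi$ and $\xi'$ with bounded coefficients, then
\begin{align}\label{eq:far}
\|\Lambda\eta_\cA\|_3\lesssim s(\cA),\qquad\|Q^\circ(\eta_\cA,\tilde\eta_\cB)\|_3\lesssim s(\cA)s(\cB).
\end{align}
The first bound follows from Lemmas \ref{lem:bil} and \ref{lem:gauss}. It holds equally for any linear form with bounded coefficients. For the second, restrict $I$ to one of three classes in $\cA_j$ with disjoint sets $I^*$, and keep the $J$ with $J^*$ to the left of $I^*$. The resulting sum is a martingale in $I$, and $\eta_I$ is independent of its coefficient vector. By \eqref{eq:cellmom} and the first bound, its increments have $L^3$ norm $O(\kappa\vartheta_js(\cB))$. The terms with $J^*$ to the right are symmetric, and \eqref{eq:far} follows.

For $I$ of level $j$, let $\cN=\cN(I)$ be the set of all $J\sim I$. Let $\cN^\le$ and $\cN^<$ consist of its members of level at most $j$ and less than $j$. Let $\cN_2$ be the union of $\cN(J)$ over $J\in\cN^\le$. This set contains $\cN$ and has $O(1+2^{j-j'})$ cells of level $j'$. Hence
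\begin{align}\label{eq:sum}
s(\cN_2)\lesssim r_j:=\kappa2^{j/2}\lesssim1,\qquad s(\cI)\lesssim1,\qquad\sum_j\#\cI_j\,\kappa\vartheta_jr_j^2\lesssim\kappa\delta .
\end{align}
So we can afford an error $O(\kappa\vartheta_jr_j^2)$ for each cell of level $j$.

Put $F^\circ(\eta)=(\eta_\cI,Q^\circ(\eta_\cI,\eta_\cI))$, and let $F^\circ_{-\cA}$ be the same expression with the cells in $\cA$ deleted. Then
\begin{align}\label{eq:delete}
F^\circ-F^\circ_{-\cA}=P_\cA-\big(0,Q^\circ(\eta_\cA,\eta_\cA)\big),\qquad P_\cA=\big(\eta_\cA,2Q^\circ(\eta_\cA,\eta_\cI)\big).
\end{align}
By \eqref{eq:far}, the two terms on the right have $L^3$ norms $O(s(\cA))$ and $O(s(\cA)^2)$.

{\bf Neighbouring pairs.} We have $\bar Q(Y_B)=Q^\circ(\xi_\cI,\xi_\cI)+\zeta$, where $\zeta=\sum_I\zeta_I$ and $\zeta_I$ is the centred version of $Q(\xi_I,\xi_{\cN^\le}+\xi_{\cN^<})$. The second argument consists of restrictions of the $y^l$ to sets of size $O(2^j)$. Lemma \ref{lem:bil} and (A1) therefore give $\|\zeta_I\|_{3/2}\lesssim\kappa\vartheta_jr_j$. At each level the $\zeta_I$ have bounded range of dependence, so by Lemma \ref{lem:app}(ii)
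\begin{align*}
\|\zeta\|_{3/2}\lesssim\sum_j(2^{-j}|B|)^{2/3}\kappa\vartheta_jr_j\lesssim(\kappa\delta)^{2/3}.
\end{align*}
Now $|G(F^\circ+(0,\zeta))-G(F^\circ)-\zeta\partial_qG(F^\circ)|\lesssim|\zeta|^{3/2}$. Since $\zeta_I$ is independent of $F^\circ_{-\cN_2}$, \eqref{eq:delete} gives $|\E\zeta_I\partial_qG(F^\circ)|\lesssim\kappa\vartheta_jr_j^2$. Consequently
\begin{align*}
\E G(F(Y_B;0))=\E G(F^\circ(\xi))+O(\kappa\delta).
\end{align*}
The same holds for $Z_B$ and $\xi'$. There the bound on $\zeta_I$ comes from Lemma \ref{lem:gauss}(ii) and \eqref{eq:cellmom}.

{\bf Separated pairs.} Let $\eta=\xi\cos t+\xi'\sin t$, and let $\dot\eta$ be its derivative in $t$. Then $\E\dot\eta_I\eta_J^\top=0$ for all $I,J$. With $\dot P_\cA=(\dot\eta_\cA,2Q^\circ(\dot\eta_\cA,\eta_\cI))$ and $F^\circ=F^\circ(\eta)$,
\begin{align*}
\frac d{dt}\E G(F^\circ)=\sum_I\E\,DG(F^\circ)[\dot P_I].
\end{align*}
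Here $\dot P_I$ is linear in $\dot\eta_I$, with coefficients depending only on cells outside $\cN$. So $\E\,DG(F^\circ_{-\cN})[\dot P_I]=0$. By Taylor's formula, \eqref{eq:sum} and \eqref{eq:delete}, the derivative equals, up to $O(\kappa\delta)$,
\begin{align*}
\sum_{I\sim J}\E\,D^2G(F^\circ)[\dot P_I,P_J]=\sum_I\E\Big(D^2G(F^\circ)[\dot P_I,P_{\cN^\le}]+D^2G(F^\circ)[\dot P_{\cN^<},P_I]\Big).
\end{align*}
In the $I$th term, delete the cells of $\cN_2$ from $F^\circ$ and from the argument $\eta_\cI$ of $P$ and $\dot P$. By \eqref{eq:far} and H\"older's inequality, this costs $O(\kappa\vartheta_jr_j^2)$. What remains is a bilinear form in $\dot\eta$ and $\eta$ on $\cN^\le$, whose coefficients are independent of these variables. Its expectation is zero. Integration over $0\le t\le\pi/2$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:tail}
Let $V$ be a piece on an interval $B$ with $|B|\ge2$, let $\delta=|B|/n$, and let $R$ be an independent mosaic. For $t>0$,
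\begin{align*}
\P(\|\Lambda V\|>t)&\lesssim\kappa\delta(t^{-1}+t^{-3})+e^{-ct/\sqrt\delta},\\
\P\big(|\bar Q(V)+2Q(V,R)|>t\big)&\lesssim\kappa\delta(t^{-1}+t^{-3})+e^{-ct/(\varrho\sqrt\delta)}.
\end{align*}
\end{lem}

\begin{proof}
Condition on $R$ and apply Lemma \ref{lem:smooth} to $1-\psi(2\|\Lambda y\|/t)$ and to $1-\psi(2q/t)$. Since $\E|R|_*^3\lesssim1$, this reduces the claim to Gaussian $V$. In that case $\|\Lambda V\|$ and $|V|_*$ are sub-Gaussian at scale $\sqrt\delta$, and $\bar Q(V)$ has exponential tails at scale $\varrho\sqrt\delta$, by Lemma \ref{lem:gauss}. Conditioning on $V$ and using Lemma \ref{lem:FN},
\begin{align*}
\P(|Q(V,R)|>t)\lesssim\kappa t^{-3}\E|V|_*^3+\E e^{-ct^2/|KV|_2^2}.
\end{align*}
It remains to split the last expectation at $|KV|_2^2=t\varrho\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
{\bf From $Z$ to $W$.} Let $\mathsf f(t)=\sum_h\gamma_X(h)e^{\ic ht}$. Couple $Z$ with $W$ by applying the filter $\sqrt{\mathsf f}$ to a white noise extending $W$. If $a$ has bounded entries and bounded total variation, its Fourier transform is $O(1/|t|)$. So Minkowski's inequality and \eqref{eq:cov} give
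\begin{align*}
\|\langle a,Z_B-W_B\rangle\|_2\lesssim\kappa\Big(\int_{-\pi}^\pi\frac{|\mathsf f(t)-1|^2}{t^2}dt\Big)^{1/2}\lesssim\kappa\sum_h|h|^{1/2}|\gamma_X(h)|\lesssim\kappa .
\end{align*}
Hence $S(Z_B-W_B)$ and $|K(Z_B-W_B)|_{24}$ are $O(\kappa)$ in $L^2$. By Lemma \ref{lem:gauss}(ii), so is $\bar Q(Z_B)-\bar Q(W_B)$. On the segment between $F(Z_B;0)$ and $F(W_B;0)$, the weight $w$ is at most the sum of its values at the ends. These have bounded moments of each order by Lemma \ref{lem:gauss}. By Cauchy--Schwarz we may therefore replace $W_B$ with $Z_B$.

{\bf Localization.} Let $\Psi_M=\psi(|\cdot|_\Lambda/M)$ and $\Psi'=(1-\psi(2q/c_1))\Psi_{1/\varrho}$. On the support of $1-\Psi'$ we have $w\lesssim(1+|\cdot|_\Lambda)^{24}$. Write
\begin{align*}
\Gamma=\Gamma(1-\Psi')\Psi_1+\sum_{M=1,2,4,\dots}\Gamma(1-\Psi')(\Psi_{2M}-\Psi_M)+\Gamma\Psi'.
\end{align*}
Lemma \ref{lem:smooth} handles the first term. For the $M$th summand put $|\cdot|_\circ=|\cdot|_\Lambda/M$ and $\varsigma=1/M$. For the last term put $M=1/\varrho$, $|(y,q)|_\circ=2|q|/c_1$ and $\varsigma=1$. Each of these terms is a function $G$ with
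\begin{align*}
|G|\le1,\qquad\|G\|_{(3)}\le\bar M:=CM^{24A},\qquad G=0\text{ on }\{|\cdot|_\circ<1\}.
\end{align*}
It suffices to show that it contributes $O(\varsigma\kappa)$. In both cases Lemma \ref{lem:tail} gives
\begin{align}\label{eq:pi}
\P\big(|F(V;R)|_\circ\ge t\big)\lesssim\varsigma\kappa\delta t^{-3}+e^{-ctM/\sqrt\delta},\qquad0<t\le1 .
\end{align}
This settles $M\ge\log^2n$, so assume $M<\log^2n$.

{\bf Bisection.} Put $s_j=(1+2^{-j/4})/2$ and $t_j=s_j-s_{j+1}\asymp2^{-j/4}$. Let $\mathsf e_j$ be the supremum of
\begin{align*}
\big|\E G_R(F(Y_{B'};R))-\E G_R(F(Z_{B'};R))\big|.
\end{align*}
Here $B'$ ranges over the intervals obtained from $B$ by $j$ bisections, and $R$ over independent mosaics vanishing on $B'$. The function $G_R$ may depend measurably on $R$, subject to $|G_R|\le1$, $\|G_R\|_{(3)}\le\bar M$ and $G_R=0$ on $\{|\cdot|_\circ<s_j\}$. We claim that
\begin{align}\label{eq:rec}
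\mathsf e_j\le2\mathsf e_{j+1}+C\kappa\bar M\pi_j^{1/3},\qquad\pi_j=\kappa+\exp(-cM2^{j/4}).
\end{align}

First make the two halves of $Y_{B'}$ independent by Lemma \ref{lem:cut}. This changes $F$ by $O(\kappa)$ in $L^{3/2}$; for the term containing $R$ we use $\|\langle a,R\rangle\|_2\lesssim|a|_2$. For $Z_{B'}$ take a Gaussian pair with the covariance of $(Y_{B'},Y^*)$, for which Lemma \ref{lem:gauss} gives the same bound. For independent halves $V_1,V_2$,
\begin{align*}
F(V_1+V_2;R)=F(V_2;R)+F(V_1;R+V_2).
\end{align*}
By \eqref{eq:pi}, $G_R$ vanishes both before and after the cut, except on an event of probability $O(\pi_j)$. So the cut costs $O(\kappa\bar M\pi_j^{1/3})$ by H\"older's inequality.

Now replace $V_1$ by its Gaussian version. On $\{|F(V_2;R)|_\circ\le t_j\}$, the function $G_R(F(V_2;R)+\cdot)$ is admissible for $\mathsf e_{j+1}$ with the mosaic $R+V_2$. The complementary event has probability $O(\pi_j)$. On it, Lemma \ref{lem:smooth} bounds the conditional error by
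\begin{align*}
C\kappa\bar M\min\{\kappa^{-1},(1+|R+V_2|_*)^3\},
\end{align*}
and the minimum is bounded in $L^2$ by Lemma \ref{lem:FN}. So this replacement costs at most $\mathsf e_{j+1}+C\kappa\bar M\pi_j^{1/2}$. The half $V_2$ is replaced in the same way, and \eqref{eq:rec} follows.

Choose $j_1$ with $2^{j_1}\asymp\log^4n$. By \eqref{eq:pi}, $2^{j_1}\mathsf e_{j_1}\lesssim\varsigma\kappa$. Since $M<\log^2n$, we also have $\sum_{j<j_1}2^j\bar M\pi_j^{1/3}\lesssim1/M\le\varsigma$. Iterating \eqref{eq:rec} gives $\mathsf e_0\lesssim\varsigma\kappa$.
\end{proof}

\subsection{High frequencies}

Let $\mu$ be either Lebesgue measure on $\mathcal D$ or arc length on $\partial\mathcal D$. Let $\phi$ be a Schwartz function whose Fourier transform is supported in $\{1/2\le|\cdot|\le2\}$. Constants below are uniform for $\phi$ in a bounded subset of the Schwartz space.

\begin{prop}\label{prop:B}
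Let $V$ be a hybrid, $1\le\lambda\le\lambda_*$ and $f_\lambda=(\psi_{u_*}\mu)*\phi_\lambda$. Then $|\E\chi f_\lambda(T_V(y,q))|\lesssim\lambda^{-60}$ whenever
\begin{align}\label{eq:region}
|S(y)|\le2\lambda^{\alpha/2},\qquad|Ky|_{24}\vee(|q|-c_1)\le\varrho\lambda^{\alpha/2}+\lambda^{-1}.
\end{align}
Moreover, there is a union $H(\lambda)$ of at most $2L$ intervals of length $\lceil n\lambda^{-3/2}\rceil$, each inside a nonexceptional block, such that
\begin{align*}
\|\E_{H(\lambda)}\chi f_\lambda(T_V)\|_1\lesssim\lambda^{-60}.
\end{align*}
\end{prop}

Throughout this subsection we may assume that $\lambda$ exceeds a large constant. We start with a weak bound for one block, which the independent blocks will then raise to a high power.

\begin{lem}\label{lem:ibp}
There is $c_0\in(0,1]$ with the following property. Let $H\subset B$ be intervals, let $|a|_\infty\le A$, and let $\bar a\ne0$ be the average of $a$ over $H$. If $\kappa A^2\le c_0|\bar a|$, then
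\begin{align*}
\big\|\E_He^{\ic\langle a,Y_B\rangle}\big\|_1\lesssim|\bar a|^{-1}\big((n/|H|)^{1/2}+A|H|^{-1/9}\big).
\end{align*}
\end{lem}

\begin{proof}
Put $P=\langle a,Y_B\rangle$, $\Delta_i=P-P^{(i)}$ and $S_H=\sum_{k\in H}X_k$. Let $M_i$, $i\in\Z$, be the martingale increments of $S_H$ for the filtration $\F_{(-\infty,i]}$. Then $\|M_i\|_3\le\sum_{k\in H}\theta_{|k-i|}\lesssim1$ and $\|\Delta_i\|_3\lesssim\kappa A$.

Let $U$ be a variable with $|U|\le1$ that depends only on the innovations outside $H$. For $i\in H$ we have $\E M_iUe^{\ic P^{(i)}}=0$. Therefore
\begin{align}\label{eq:ibp}
\big|\E Ue^{\ic P}\Xi\big|=\frac1{|H|}\Big|\E Ue^{\ic P}\sum_{i\in H}M_i\Big|\lesssim|H|^{-1/2},\qquad\Xi=\frac1{|H|}\sum_{i\in H}M_i(1-e^{-\ic\Delta_i}).
\end{align}
We have $\sum_{i\in\Z}\E M_i\Delta_i=\E S_HP=\kappa|H|\bar a+O(\kappa A|H|^{1/2})$ by \eqref{eq:cov}. Also $\sum_{i\notin H}\|M_i\|_3\lesssim\sum_l(l\wedge|H|)\theta_l\lesssim|H|^{1/2}$. Hence
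\begin{align*}
\E\Xi=\ic\kappa\bar a+O\big(\kappa A|H|^{-1/2}+\kappa^2A^2\big).
\end{align*}

Now replace each $X_k$ by $\E[X_k|\F_{[k-m,k+m]}]$. This changes $X_k$ by $O(m^{-1/2})$ in $L^3$. It thus changes $M_i$ and $\Delta_i/(\kappa A)$ by $O(\sum_l\theta_l\wedge m^{-1/2})=O(m^{-1/6})$. The new summands of $\Xi$ are $O(m)$-dependent. Lemma \ref{lem:app}(ii) with $m\asymp|H|^{2/3}$ gives
\begin{align*}
\|\Xi-\E\Xi\|_1\lesssim\kappa A\big(m^{-1/6}+(m/|H|)^{1/3}\big)\lesssim\kappa A|H|^{-1/9}.
\end{align*}
Insert both estimates in \eqref{eq:ibp}, absorb the term $\kappa^2A^2$ by taking $c_0$ small, and take the supremum over $U$.
\end{proof}

\begin{lem}\label{lem:decay}
If $L=L(\beta)$ is large enough, the following holds for every hybrid $V$. Let $\lambda\le\lambda_*$, $\lambda/2\le|(\tau,\upsilon)|\le2\lambda$ and $|Ky|_2\le\varrho\lambda^\alpha+\lambda^{-1}$. Suppose that
\begin{align}\label{eq:elliptic}
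|\tau|\ge\lambda^{1-2\alpha}\qquad\text{or}\qquad\varrho\ge\lambda^{-2\alpha}.
\end{align}
Then $\Upsilon=\chi\exp\{\ic\tau S(V)+\ic\upsilon Q(y+V)\}$ satisfies $\|\E_H\Upsilon\|_1\lesssim\lambda^{-70}$ for some set $H$. For $y=0$ one can take a set $H(\lambda)$ of the form in Proposition \ref{prop:B} that does not depend on $(\tau,\upsilon)$.
\end{lem}

\begin{proof}
We choose intervals $H_\nu\subset B_\nu$ of a common length $\delta n$ for $\nu$ in a set $\cJ$ of nonexceptional indices, and let $H$ be their union. For $y=0$, each $H_\nu$ will start at the midpoint of $B_\nu$ or end at its right endpoint, and will have length at most $\lceil n\lambda^{-3/2}\rceil$. Enlarging $H$ does not increase $\|\E_H\Upsilon\|_1$, so this gives the last assertion.

Put $V_\nu'=V_\nu^{(H_\nu)}$ for $\nu\in\cJ$ and $V_\nu'=V_\nu$ otherwise, and let $\Delta_\nu=V_\nu-V_\nu'$. By \eqref{eq:dec2}, $\||\Delta_\nu|_*\|_3\lesssim\sqrt\delta$. Implied constants may depend on $L$.

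{\bf Case 1: $|\upsilon|\varrho\le|\tau|\lambda^{-4\alpha}$.} By \eqref{eq:elliptic}, $|\tau|\gtrsim\lambda^{1-2\alpha}$. Let $\cJ$ consist of all nonexceptional indices. Take $H_\nu$ of length $\lceil n\lambda^{2\alpha}/\tau^2\rceil\ge\lambda^{2\alpha}$ in the middle third of $B_\nu$. With $\varrho'=\varrho+\lambda^{-1/2}$ we have
\begin{align}\label{eq:scales}
|\tau|\sqrt\delta\asymp\lambda^\alpha,\qquad\delta\lesssim\lambda^{-2+6\alpha},\qquad|\upsilon|\varrho'\sqrt\delta\lesssim\lambda^{-3\alpha}.
\end{align}
We claim that, for a suitable position of $H_\nu$ and every deterministic $z$ vanishing on $B_\nu$,
\begin{align}\label{eq:small}
\|Q(\Delta_\nu,2y+V_\nu+V_\nu')\|_1\lesssim\lambda^\alpha\varrho'\sqrt\delta,\qquad\|Q(\Delta_\nu,z)\|_1\lesssim\varrho'\sqrt\delta\,|z|_* .
\end{align}
Indeed, for every deterministic $z$, \eqref{eq:dec2} gives
\begin{align*}
\|Q(\Delta_\nu,z)\|_3\lesssim\sum_l\theta_{|l|}\Big(\frac1n\sum_{k\in(H_\nu-l)\cap B_\nu}(Kz)_k^2\Big)^{1/2}.
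\end{align*}
For $z=y$, the average of the right side over the positions of $H_\nu$ is $O(\sqrt\delta|Ky|_2)$. We choose a position where this bound holds; for $y=0$ any position will do.

Suppose next that $z$ vanishes on $B_\nu$. If $N\le20L$, then $\varrho\asymp1$, and \eqref{eq:K} gives the second bound in \eqref{eq:small}. If $N>20L$, then $|(Kz)_k|\lesssim|z|_*/N$ within distance $n/(4L)$ of $H_\nu$. The remaining lags have $\sum\theta_{|l|}\lesssim\kappa$, so the second bound holds again.

Finally, for each array $u^l$ of $\Delta_\nu$, split $V_\nu+V_\nu'$ into its part within distance $b$ of $H_\nu-l$ and the rest. Apply \eqref{eq:mom} to the first part and \eqref{eq:K} to the second. This gives $\|Q(\Delta_\nu,V_\nu+V_\nu')\|_1\lesssim\sqrt\delta(\sqrt\delta+N^{-1/2})$ and proves \eqref{eq:small}.

We may lower the threshold in $\chi$ to $\lambda^\alpha\wedge\log n$. This matters only if $\lambda^\alpha<\log n$, and then it costs $O(\lambda^{-70})$ by Lemma \ref{lem:FN}. Let $\chi_\nu$ and $\chi_\nu'$ be the resulting indicators for $V_\nu$ and $V_\nu'$, and let $\chi'=\prod_\nu\chi_\nu'$. Then
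\begin{align*}
\|\E_H\Upsilon\|_2^2=\E\,\overline{\Upsilon^{(H)}}\,\E_H\Upsilon\le\E\chi'|\E_H\Upsilon|.
\end{align*}
The phase of $\Upsilon$ minus the phase of $\Upsilon^{(H)}$ is $\sum_\nu\varphi_\nu+2\upsilon\sum_{\nu<\nu'}Q(\Delta_\nu,\Delta_{\nu'})$, where
\begin{align*}
\varphi_\nu=\tau S(\Delta_\nu)+\upsilon Q(\Delta_\nu,2y+V_\nu+V_\nu')+2\upsilon\sum_{\nu'\ne\nu}Q(\Delta_\nu,V'_{\nu'}).
\end{align*}
Write $e^{2\ic\upsilon Q(\Delta_\nu,\Delta_{\nu'})}=1+z_{\nu\nu'}$, and expand the product over pairs as a sum over graphs on $\cJ$.

In the term of a given graph, an isolated vertex $\nu$ factors out of $\E_H$. Its factor satisfies $|\E_H\chi_\nu e^{\ic\varphi_\nu}|\le\sum_{\nu'}t_{\nu\nu'}$, where
\begin{align*}
t_{\nu\nu}&=|\E_He^{\ic\tau S(V_\nu)}|+\E_H\big(1-\chi_\nu+2\wedge|\upsilon Q(\Delta_\nu,2y+V_\nu+V_\nu')|\big),\\
t_{\nu\nu'}&=\E_H\big(2\wedge|2\upsilon Q(\Delta_\nu,V'_{\nu'})|\big),\qquad\nu'\ne\nu .
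\end{align*}
To each other vertex $\nu$ we assign the factor $|z_{\nu\nu'}|^{1/2}$ for one of its neighbours $\nu'$. Each edge is used at most twice, and $|z_{\nu\nu'}|\le2$.

It follows that $\E\chi'|\E_H\Upsilon|$ is at most a constant times a sum of $O(1)$ terms $\E\prod_{\nu\in\cJ}h_\nu$. Here each $h_\nu$ is one of
\begin{align*}
t_{\nu\nu},\qquad\chi'_{\nu'}t_{\nu\nu'},\qquad\chi_{\nu'}\chi'_{\nu'}|z_{\nu\nu'}|^{1/2}.
\end{align*}
Thus $0\le h_\nu\le4$, and $h_\nu$ depends only on the innovations and copies belonging to block $\nu$ and to at most one other block $\nu'=\pi(\nu)$. Its integral over those of block $\nu$ is $O(\lambda^{-\alpha/5})$, uniformly in the others. This follows from Lemma \ref{lem:ibp}, which applies since $|\tau|\le c_0\sqrt n$, together with \eqref{eq:scales} and \eqref{eq:small}.

Colour the blocks red or blue at random. Keep the red $\nu\in\cJ$ for which $\pi(\nu)$ is blue or undefined. Some colouring keeps at least $|\cJ|/4$ indices. Bound the other factors by $4$ and integrate over the kept blocks, which are independent. This gives $\|\E_H\Upsilon\|_2^2\lesssim\lambda^{-\alpha(L-3)/20}$, which suffices for large $L$.

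{\bf Case 2: $|\upsilon|\varrho>|\tau|\lambda^{-4\alpha}$.} By \eqref{eq:elliptic}, $|\upsilon|\varrho\gtrsim\lambda^{1-6\alpha}$. Hence $|\upsilon|\gtrsim\lambda^{1-6\alpha}$ and $N\lesssim\lambda^{144\alpha}$. Let $H_\nu$ consist of the last $\lceil n\lambda^{-3/2}\rceil$ points of $B_\nu$. Put $i_\nu=\max B_\nu$ and $b'=b/(4L)$, so that $|H_\nu|\le b'/2$.

If $i_\nu+b\le n$, choose an interval $J_\nu\subset[i_\nu+b-2b',i_\nu+b-b']$ of length at least $b'/3$ inside a single block $B_{\pi(\nu)}$. Then $\pi(\nu)>\nu$, and $\pi$ is at most three-to-one. For large $L$, a greedy choice gives a set $\cJ$ with $|\cJ|\ge(1-\beta)L/10$ such that the indices $\nu,\pi(\nu)$, $\nu\in\cJ$, are all distinct and nonexceptional. Let $a^\nu$ be the average of the rows of $\Omega$ with index in $J_\nu$. By the assumptions on $\omega$,
\begin{align}\label{eq:tri}
|a^\nu|_\infty\le1,\qquad a^\nu\gtrsim1\text{ on }H_\nu,\qquad a^\nu=0\text{ on }B_{\nu'}\text{ for }\nu'<\nu .
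\end{align}

Call $\nu\in\cJ$ good if $|V_\nu-\E_HV_\nu|_*\le\lambda^\alpha\sqrt\delta$. These events are independent, and each fails with probability $O(\lambda^{-\alpha})$. So at least half of the indices are good, except with probability $O(\lambda^{-\alpha|\cJ|/2})$.

Fix $\cS\subset\cJ$ with $|\cS|\ge|\cJ|/2$, and let $\Upsilon_\cS$ be $\Upsilon$ times the indicator that $\cS$ is the set of good indices. Put $H'=\bigcup_{\nu\in\cS}H_\nu$ and $\Delta=\sum_{\nu\in\cS}\Delta_\nu$. Then $\|\E_H\Upsilon_\cS\|_1^2\le\E\Upsilon_\cS\overline{\Upsilon_\cS^{(H')}}$. The phase of this product is $\tau S(\Delta)+\upsilon Q(\Delta,2y+2V-\Delta)$, which is linear in the vectors $V_{\pi(\nu)}$. Integrating these out,
\begin{align}\label{eq:sym}
\|\E_H\Upsilon_\cS\|_1^2\le\E\,\1\{|\Delta|_*\le2L\lambda^\alpha\sqrt\delta\}\prod_{\nu\in\cS}\Big(\big|\E\big[e^{2\ic\upsilon\langle K\Delta,V_{\pi(\nu)}\rangle}\big|\Delta\big]\big|+C\kappa\Big).
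\end{align}
The term $C\kappa$ accounts for the indicator in $\chi$.

Let $m_\nu$ be the average of $K\Delta$ over $J_\nu$, and work on the event in \eqref{eq:sym}. If $|m_\nu|\ge\lambda^{-\alpha}\sqrt\delta$, we apply Lemma \ref{lem:ibp} on $J_\nu$ with $A\asymp|\upsilon|\lambda^\alpha\sqrt\delta$ and $|\bar a|\gtrsim A\lambda^{-2\alpha}$. Its hypothesis holds because $\kappa A\lambda^{2\alpha}\lesssim\lambda^{-3/4+3\alpha}$. The $\nu$th factor is then at most a constant times
\begin{align*}
\frac{\lambda^\alpha\sqrt N}{|\upsilon|\sqrt\delta}+\lambda^{2\alpha}b^{-1/9}+\kappa\lesssim\lambda^{-1/5}.
\end{align*}

It remains to bound the probability that $|m_\nu|<\lambda^{-\alpha}\sqrt\delta$ for all $\nu$ in a given set $\mathcal T\subset\cS$. The number $m_\nu$ differs from $\langle a^\nu,\Delta\rangle$ by a combination of $S(\Delta)$ and $\langle p,\Delta\rangle$ with bounded coefficients. Both are $O(\lambda^\alpha\sqrt\delta)$. Round them to a grid of mesh $\lambda^{-\alpha}\sqrt\delta$, which leaves $O(\lambda^{4\alpha})$ possibilities. For each possibility, every $\langle a^\nu,\Delta\rangle$, $\nu\in\mathcal T$, must lie in a fixed interval of length $O(\lambda^{-\alpha}\sqrt\delta)$.

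By Lemma \ref{lem:ibp} and \eqref{eq:tri}, the characteristic function of $\langle a^\nu,\Delta_\nu\rangle/\sqrt\delta$ is $O(|t|^{-1}+\lambda^{-1/18})$ for $|t|\le\lambda^\alpha$. By Lemma \ref{lem:app}(iv), $\langle a^\nu,\Delta_\nu\rangle$ lies in any interval of the above length with probability $O(\lambda^{-\alpha/2})$. By \eqref{eq:tri}, the constraint with index $\nu$ does not involve $\Delta_{\nu'}$ for $\nu'<\nu$. We can therefore integrate out the $\Delta_\nu$, $\nu\in\mathcal T$, in increasing order. The probability is $O(\lambda^{4\alpha-\alpha|\mathcal T|/2})$.

At least half of the $m_\nu$ are large or at least half are small. So \eqref{eq:sym} is $O(\lambda^{-|\cJ|/20}+\lambda^{4\alpha-\alpha|\cJ|/8})$. Sum over $\cS$ and take $L$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
Let $u=\lambda^\alpha\wedge u_*$. We first replace $\psi_{u_*}$ by $\psi_u$. This is needed only if $\lambda^\alpha<u_*$, and then $\lambda$ is at most a power of $\log n$. The function $((\psi_{u_*}-\psi_u)\mu)*\phi_\lambda$ is $O(\lambda)$ everywhere and $O(\lambda^{-60})$ on $\frac12\mathcal K_u$. By \eqref{eq:region}, \eqref{eq:box} and Lemma \ref{lem:FN} with $a=Ky$,
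\begin{align*}
\P\big(T_V(y,q)\notin\tfrac12\mathcal K_u\big)\lesssim n^{-3/8}\lambda^{2\alpha}+e^{-c\lambda^\alpha}\lesssim\lambda^{-61}.
\end{align*}
So the replacement costs $O(\lambda^{-60})$ in $L^1$.

Now apply Fourier inversion to $(\psi_u\mu)*\phi_\lambda$. The frequencies $(\tau,\upsilon)$ lie in an annulus of area $O(\lambda^2)$, and $\psi_u\mu$ has mass $O(\lambda)$. By Lemma \ref{lem:decay}, the frequencies satisfying \eqref{eq:elliptic} contribute $O(\lambda^{-67})$ to either assertion.

At the other frequencies, $|\tau|<\lambda^{1-2\alpha}$, $|\upsilon|\gtrsim\lambda$ and $\varrho u\le\lambda^{-\alpha}\le4c_1$. The last inequality means that $|q|\le\m/2$ on the support of $\psi_u$. We show that the Fourier transform of $\psi_u\mu$ is then smaller than any power of $1/\lambda$. If $\partial\mathcal D$ misses the support, this is clear. Otherwise $|x|\lesssim u$. For Lebesgue measure, substitute $s=s'+x\sqrt{\m+q}$. The transform becomes the integral over $-Cu\le s'\le0$ of
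\begin{align*}
\int e^{-\ic\upsilon q}\Big[e^{-\ic\tau(s'+x\sqrt{\m+q})}\psi_u\big(s'+x\sqrt{\m+q},q\big)\Big]dq .
\end{align*}
Each $q$-derivative of the bracket costs a factor $O(u(1+|\tau|))=O(\lambda^{1-\alpha})$. So each integration by parts gains $\lambda^{-\alpha}$. For arc length, take $s'=0$ and insert the density $(1+x^2/(4(\m+q)))^{1/2}$, all of whose derivatives are $O(u)$.
\end{proof}

\subsection{Randomized concentration}

\begin{prop}\label{prop:C}
Every hybrid satisfies $\P(d_V\le r)\lesssim r+\kappa$ for $r>0$. Let $U\ge0$ be a function of the innovations of $V$ and of further independent variables. Suppose that
\begin{align*}
\|U\|_{3/2}\lesssim1,\qquad\|U-U^{(H)}\|_{3/2}\lesssim\sqrt{|H|/n}
\end{align*}
for every interval $H$ of length at least $n^{1/4}$ inside a nonexceptional block. Then $\P(d_V\le\kappa U)\lesssim\kappa$.
\end{prop}

\begin{proof}
Let $\mu$ be arc length on $\partial\mathcal D$. Fix a Schwartz function $h\ge0$ with $h\ge1$ on the disc of radius two and $\hat h$ supported in the unit disc. For $1/\lambda_*\le r\le c$ put $f=(\psi_{u_*}\mu)*h_{1/r}\ge0$. If $\mathcal E$ occurs and $d_V\le r$, then an arc of length $r$ lies within $2r$ of $T_V$, and $\psi_{u_*}=1$ on it. Hence
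\begin{align}\label{eq:major}
\1_{\mathcal E}\1\{d_V\le r\}\le r\chi f(T_V).
\end{align}
Since $f=f*k_{\lambda_*}$, \eqref{eq:LP} gives $f=\sum_\lambda f_\lambda$, with $\lambda\le\lambda_*\wedge(2/r)$. Here $|f_\lambda(T_V)|\lesssim\lambda(1+\lambda d_V)^{-2}$, and Proposition \ref{prop:B} applies to each $f_\lambda$ with $\lambda\ge2$. Taking expectations in \eqref{eq:major} proves the first assertion for these $r$, and hence for all $r$. In turn, it implies
\begin{align*}
\|f_\lambda(T_V)\|_{10/3}\lesssim\lambda^{7/10}.
\end{align*}

Put $\tilde U=U^{21/20}$, so that $\|\tilde U\|_{10/7}\lesssim1$. By H\"older's inequality, $\|\tilde U-\tilde U^{(H)}\|_{10/7}\lesssim\sqrt{|H|/n}$ for the intervals in the hypothesis. For $H=H(\lambda)$ we get $\|\tilde U-\E_H\tilde U\|_{10/7}\lesssim\lambda^{-3/4}$. Therefore, for $\lambda\ge2$,
\begin{align*}
|\E\tilde U\chi f_\lambda(T_V)|&\le\|\tilde U-\E_H\tilde U\|_{10/7}\|f_\lambda(T_V)\|_{10/3}+\|\tilde U\|_{10/7}\|\E_H\chi f_\lambda(T_V)\|_{10/3}\\
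&\lesssim\lambda^{-1/20}.
\end{align*}
For the last norm we interpolated between Proposition \ref{prop:B} and $|f_\lambda|\lesssim\lambda$. Summing over $\lambda$ and using \eqref{eq:major}, we obtain $\E\tilde U\1_{\mathcal E}\1\{d_V\le r\}\lesssim r$. This extends to all $r\ge\kappa$. Finally,
\begin{align*}
\P(d_V\le\kappa U)\le\P(\mathcal E^c)+\P(d_V\le\kappa)+\sum_{j\ge0}2^{-21j/20}\,\E\tilde U\1_{\mathcal E}\1\{d_V\le2^{j+1}\kappa\}\lesssim\kappa .
\end{align*}
This completes the proof.
\end{proof}

\appendix

\section{}

We record the standard inequalities used above. Part (i) of the first lemma is the Burkholder--Doob inequality, in its version for $2$-smooth spaces \cite{Pi}. For the other parts see \cite{Pe}.

\begin{lem}\label{lem:app}
The following hold with absolute constants.
\begin{itemize}
\item[(i)] Martingale differences $d_k$ with values in $\R$ or $\ell^{24}$ satisfy
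\begin{align*}
\Big\|\max_j\Big\|\sum_{k\le j}d_k\Big\|\Big\|_r\lesssim\Big\|\Big(\sum_k\|d_k\|^2\Big)^{1/2}\Big\|_r,\qquad r\in\{3/2,3\}.
\end{align*}
\item[(ii)] {\rm(von Bahr--Esseen, applied along residue classes.)} Centred $m$-dependent variables, $m\ge1$, satisfy $\|\sum_{k\le M}\zeta_k\|_{3/2}\lesssim m^{1/3}M^{2/3}\max_k\|\zeta_k\|_{3/2}$.
\item[(iii)] {\rm(Fuk--Nagaev.)} Independent centred variables satisfy
\begin{align*}
\P\Big(\max_j\Big|\sum_{k\le j}\zeta_k\Big|>t\Big)\lesssim t^{-3}\sum_k\E|\zeta_k|^3+\exp\Big(-ct^2\Big/\sum_k\E\zeta_k^2\Big).
\end{align*}
\item[(iv)] {\rm(Esseen.)} $\sup_z\P(|\zeta-z|\le1/M)\lesssim M^{-1}\int_{-M}^M|\E e^{\ic t\zeta}|dt$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:gauss}
Let $(V,V')$ be centred and jointly Gaussian in $\R^n\times\R^n$.
\begin{itemize}
\item[(i)] If $V$ has the covariance of a centred vector $U$, then $\|\Lambda V\|$ is sub-Gaussian at scale $O(\|\Lambda U\|_2)$. If $V$ is supported on an interval $B$ and $\Var S(V_J)\lesssim|J|/n$ for all intervals $J$, then $|V|_*$ is sub-Gaussian at scale $O(\sqrt{|B|/n})$.
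\item[(ii)] Let $V''$ be a copy of $V'$ independent of $V$. Then $Q(V,V')-\E Q(V,V')$ has exponential tails at scale $O(\|Q(V,V'')\|_2)$. If $\|\langle a,V'\rangle\|_2\lesssim|a|_2$ for all $a$, this scale is $O(\||KV|_2\|_2)$.
\end{itemize}
\end{lem}

\begin{proof}
Computing coordinatewise and using Minkowski's inequality gives $\|\Lambda V\|_{24}\lesssim\|\Lambda U\|_2$. Part (i) then follows from Gaussian concentration and Dudley's bound. In (ii), the Gaussian Poincar\'e inequality gives $\Var Q(V,V')\le4\E Q(V,V'')^2$. A centred Gaussian polynomial of degree two has exponential tails at the scale of its standard deviation. See \cite{LT} for the tail bounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKR} A.~D. Barbour, M.~Karo\'nski and A.~Ruci\'nski, A central limit theorem for decomposable random variables with applications to random graphs, \emph{J. Combin. Theory Ser. B} 47 (1989).

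\bibitem{CLZ} Z.-J. Cai, C.~Lu and Z.-S. Zhang, Sharp Berry--Esseen bounds for weakly dependent sums under Bartlett studentization, arXiv:2612.05957 (2026).

\bibitem{CS} L.~H.~Y. Chen and Q.-M. Shao, Normal approximation for nonlinear statistics using a concentration inequality approach, \emph{Bernoulli} 13 (2007).

\bibitem{Fi} J.~Fischer, Quantitative normal approximation for sums of random variables with multilevel local dependence structure, preprint (2019).

\bibitem{GV} S.~Gon\c{c}alves and T.~J. Vogelsang, Block bootstrap HAC robust tests: the sophistication of the naive bootstrap, \emph{Econometric Theory} 27 (2011).

\bibitem{Go} F.~G\"otze, Asymptotic expansions for bivariate von Mises functionals, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979).

\bibitem{J25} M.~Jirak, Weak dependence and optimal quantitative self-normalized central limit theorems, arXiv preprint (April 2025).

\bibitem{J26} M.~Jirak, Optimal nonuniform Berry--Esseen bound with sharp weak dependence, arXiv:2612.00524 (2026).

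\bibitem{JW} M.~Jirak and W.~B. Wu, Uniform and nonuniform Berry--Esseen bounds for Studentized sums and U-statistics under weak dependence, arXiv:2612.09246 (2026).

\bibitem{KV} N.~M. Kiefer and T.~J. Vogelsang, A new asymptotic theory for heteroskedasticity-autocorrelation robust tests, \emph{Econometric Theory} 21 (2005).

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LXW} W.~Liu, H.~Xiao and W.~B. Wu, Probability and moment inequalities under dependence, \emph{Statist. Sinica} 23 (2013).

\bibitem{Pe} V.~V. Petrov, \emph{Limit Theorems of Probability Theory}, Oxford University Press, 1995.

\bibitem{Pi} G.~Pisier, Martingales with values in uniformly convex spaces, \emph{Israel J. Math.} 20 (1975).

\bibitem{Ro} A.~R\"ollin, Stein's method in high dimensions with applications, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).

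\bibitem{SPJ} Y.~Sun, P.~C.~B. Phillips and S.~Jin, Optimal bandwidth selection in heteroskedasticity-autocorrelation robust testing, \emph{Econometrica} 76 (2008).

\bibitem{Ti} A.~N. Tikhomirov, On the convergence rate in the central limit theorem for weakly dependent random variables, \emph{Theory Probab. Appl.} 25 (1980).

\bibitem{Wu} W.~B. Wu, Nonlinear system theory: another look at dependence, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005).

\bibitem{ZS} X.~Zhang and X.~Shao, Fixed-smoothing asymptotics for time series, \emph{Ann. Statist.} 41 (2013).

\end{thebibliography}

\end{document}
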